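\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\wM}{\widetilde{M}}
\DeclareMathOperator{\Hom}{Hom}

\title{\textsc{Motivic cohomology of the Nisnevich classifying spaces of non-split even Clifford groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tanania gave a presentation of the mod 2 motivic cohomology of the Nisnevich classifying space of the split even Clifford group, over fields containing $\sqrt{-1}$. We find its exact range of validity. For a quadratic form $q$ over any field $k$ of characteristic not 2, the presentation holds for $\Gamma^+(q)$ over all extensions of $k$ if and only if the even Clifford algebra of $q$ is split and the anisotropic part of $q$ has dimension at most 10. A derived version holds for every $q$.
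\end{abstract}

\section{Introduction}

The motivic cohomology $H(BG)$ of the Nisnevich classifying space of an algebraic group $G$ is the source of the subtle characteristic classes of Smirnov and Vishik \cite{SV}. With $\Z/2$-coefficients, it was computed for orthogonal groups in \cite{SV}, and by Tanania for spin groups in \cite{T2} and for even Clifford groups in \cite{T}. The last two results are motivic analogues of theorems of Quillen \cite{Q} and of Harada and Kono \cite{HK}. In all three cases the group is split and the ground field contains $\sqrt{-1}$.

The statement proved in \cite{T} makes sense for every non-degenerate quadratic form $q$ of dimension $n\geq 2$. The central extension
$$1\to \Gm\to \Gamma^+(q)\to SO(q)\to 1$$
has a class in $H^2_{Nis}(BSO(q),\Gm)=H^{3,1}(BSO(q),\Z)$. Let $\theta_1$ be its reduction mod 2, and put $\theta_{j+1}=Sq^{2^j}\theta_j$ and $l=[\frac{n+1}{2}]$. The $\theta_j$ vanish on $B\Gamma^+(q)$. Hence every class $e\in H(B\Gamma^+(q))$ of bidegree $(2^{l-1})[2^l]$ defines a ring homomorphism
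\begin{equation}\label{pres}
H(BSO(q))/(\theta_1,\dots,\theta_{l-1})\otimes \Z/2[e]\longrightarrow H(B\Gamma^+(q)).
\end{equation}
By \cite[Theorem 1.1]{T}, it is an isomorphism for some $e$ if $q$ is split and $\sqrt{-1}\in k$. We remove the second hypothesis and replace the first by the optimal one. Write $C_0(q)$ for the even Clifford algebra and $q_{an}$ for the anisotropic part of $q$.

\begin{thm}\label{main}
Let $k$ be any field of characteristic not $2$, and let $q$ be a non-degenerate quadratic form of dimension $n\geq 2$ over $k$.

1) If $C_0(q)$ is split and $\dim q_{an}\leq 10$, then \eqref{pres} is an isomorphism when $e$ is the top Chern class of a spin ($n$ odd) or half-spin ($n$ even) representation.

2) If $C_0(q)$ is not split, then \eqref{pres} is not injective, whatever $e$ is.

3) If $C_0(q)$ is split and $\dim q_{an}>10$, then there is an extension of $k$ over which no choice of $e$ makes \eqref{pres} an isomorphism.
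\end{thm}

The hypothesis of 1) is stable under field extensions. It is therefore necessary and sufficient for the presentation to hold over all extensions of $k$. For split $q$, part 1) confirms the expectation stated in \cite{T} that $\sqrt{-1}$ is not needed. The non-split forms covered by 1) occur in every dimension $n\geq7$. Up to similarity, they are Witt equivalent to $\pi$ or to $\pi\perp\langle a\rangle$, with $\pi$ an anisotropic 3-fold Pfister form. For all remaining forms the presentation is still true in a derived sense, with a Koszul object in place of the quotient ring (Theorem \ref{koszul}). In 3) we do not decide whether failure always occurs over $k$ itself.

The proof reduces the problem to the regularity of $\theta_1,\dots,\theta_{l-1}$ in $H(BSO(q))$, a ring which we do not need to compute. We study it by localizing away from the quadric of $q_{an}$. This idea comes from the work of Bachmann \cite{B} and from Vishik's isotropic motives \cite{Vi}. For unitary groups, \v{C}ech simplicial schemes were used to treat a non-split case in \cite{T1}. After localization the cohomology of $BSO(q)$ becomes polynomial, and the length of the regular sequence is governed by $\lceil\log_2\dim q_{an}\rceil$. This settles all cases except $\dim q_{an}=11,12$. There the obstruction is an unramified class of degree 4, of the kind studied by Izhboldin in \cite{I}.\\

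\textbf{Outline.} Section 2 collects the facts we need on quadratic forms, \v{C}ech simplicial schemes and subtle Stiefel-Whitney classes. In Section 3 we compute the localized cohomology of $BSO(q)$ and prove regularity under the hypothesis of 1). In Section 4 we construct zero divisors in the other cases. In Section 5 we pass from $BSO(q)$ to $B\Gamma^+(q)$ and prove Theorem \ref{main}.

\section{Notations and preliminaries}

The following notation is used throughout.

\begin{center}
\begin{tabular}{c|l}
$k$ & field of characteristic not 2\\
$DM(k)$, $T$ & stable category of motives with $\Z/2$-coefficients, and its unit\\
$H^{i,j}(-)$ & mod 2 motivic cohomology in bidegree $(j)[i]$\\
$H$, $H^+$ & $H(\mathrm{Spec}\,k)=K^M(k)/2[\tau]$, and its ideal of positive weight\\
$\HH$, $I$ & hyperbolic plane, fundamental ideal of the Witt ring\\
$r$, $d$ & Witt index of $q$ and dimension of $q_{an}$, so that $l=r+\lceil d/2\rceil$\\
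$Q$ & projective quadric of $q_{an}$, empty if $d\leq 1$\\
$R$ & the ring $H(BSO(q))$
\end{tabular}
\end{center}

A class of bidegree $(j)[i]$ has \emph{weight} $j$ and \emph{Chow degree} $i-2j$. Purely inseparable extensions do not change $DM(k)$ \cite{CD}, so we may take $k$ perfect when convenient. By the results of \cite{V}, for a smooth simplicial scheme $Y$ the map $H^{i,j}(Y)\to H^i_{\acute et}(Y)$ is bijective for $i\leq j$ and injective for $i=j+1$. Moreover, there is an exact sequence
\begin{equation}\label{tau}
H^{j,j-1}(Y)\xrightarrow{\tau}H^{j,j}(Y)\to H^0(Y,\mathcal H^j)\to H^{j+1,j-1}(Y)\xrightarrow{\tau}H^{j+1,j}(Y),
\end{equation}
where $\mathcal H^j$ is the sheaf associated with $H^j_{\acute et}(-,\Z/2)$.

Our regular sequences consist of homogeneous elements of positive weight, acting on modules whose weights are bounded below. For these, regularity is equivalent to the vanishing of higher Koszul homology, and also to freeness over the polynomial $\Z/2$-algebra on the sequence. In particular, it does not depend on the order.

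\begin{thm}\label{forms}
1) A non-zero anisotropic form in $I^3$ of dimension at most $10$ is similar to a $3$-fold Pfister form.

2) Every anisotropic form becomes a subform of an anisotropic Pfister form over some field extension.

3) An anisotropic $12$-dimensional form $\psi\in I^3$ stays anisotropic over the function field of any form of dimension greater than $12$.

4) The $10$-dimensional subforms of such a form $\psi$ stay anisotropic over $k(\psi)$.
\end{thm}
\begin{proof}
Part 1) is due to Arason and Pfister, see \cite[Chapters X and XII]{L}. Part 2) is \cite[Main Lemma]{Ho}. Part 3) is due to Izhboldin, see \cite{I} and \cite{K}. By 1), the first Witt index of $\psi$ is 2, so its quadric has essential dimension 9. By \cite{KM}, anisotropic quadrics of dimension less than 9 then stay anisotropic over $k(\psi)$, which gives 4).
\end{proof}

Scaling $q$ changes neither the groups nor the $\theta_j$. For odd $n$ we scale so that $q\perp\langle1\rangle$ has trivial discriminant. By Merkurjev's theorem, $C_0(q)$ is then split if and only if $q\in I^3$ ($n$ even) or $q\perp\langle 1\rangle\in I^3$ ($n$ odd).

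Let $X$ be a smooth projective variety, possibly empty, with \v{C}ech simplicial scheme $\X$. The motive $\wT=Cone(M(\X)\to T)$ is an idempotent algebra. Tensoring with it kills the motive of every smooth scheme that maps to $X$.

\begin{dfn}
Let $\E(-)$ and $E(-)$ be the bigraded cohomology theories represented by $\wT$ and $\underline{\Hom}(\wT,T)$. Their values on $\mathrm{Spec}\,k$ are denoted by $\E$ and $E$.
\end{dfn}

Thus $\E(Y)$ is an $H(Y)$-algebra, and $E(Y)$ is an $\E(Y)$-module which vanishes in negative weights. There is a long exact sequence
\begin{equation}\label{les}
\dots\to E^{i,j}(Y)\to H^{i,j}(Y)\to H^{i,j}(\X\times Y)\xrightarrow{\partial}E^{i+1,j}(Y)\to\dots
\end{equation}

\begin{lem}\label{cech}
1) If $X\neq\emptyset$, then $\partial:H(\X)\to E$ is onto, and $E^{i,j}=0$ for $i\leq j$.

2) The map $H^{i,j}\to\E^{i,j}$ is onto if $i\geq j$ or $i\geq 2j$. If $X$ has no closed point of odd degree, then $\E^{0,0}=\Z/2$.
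\end{lem}
\begin{proof}
The \'etale cohomology of $\X$ is that of $k$. So $H^{i,j}\to H^{i,j}(\X)$ is bijective for $i\leq j$, while $H^{i,j}=0$ for $i>j$. This gives 1).

The motive $M(\X)$ has a filtration with quotients $M(X^{m+1})[m]$, $m\geq0$. Put $D=\dim X^{m+1}$. By duality,
$$\Hom(T,M(X^{m+1})(j)[i+m])=H^{2D+i+m,D+j}(X^{m+1}),$$
which vanishes if $i+m>j$ or $i+m>2j$. Hence $\Hom(T,M(\X)(j)[i+1])=0$ in the range of 2), and $\Hom(T,M(\X))$ is a quotient of $CH_0(X)/2$. This gives 2).
\end{proof}

In particular, all non-zero components of $\E$ other than $\E^{0,0}$ have negative Chow degree.

\begin{lem}\label{affine}
Let $p=\sum_{i=1}^r x_iy_i+\sum_{i=1}^m a_iz_i^2$ with $m\geq1$, and put $b=r+m-1$. Let $A=\{p=a_m\}$, and let $Z\subset A$ be given by $y=0$, $z_1=\dots=z_{m-1}=0$, $z_m=1$. If the projective quadric of $\langle a_1,\dots,a_m\rangle$ maps to $X$, then $[Z]:\wM(A)\to T(b)[2b]$ becomes an isomorphism after tensoring with $\wT$.
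\end{lem}
\begin{proof}
Suppose $r>0$. The divisor $y_r=0$ is $\mathbb A^1\times A_0$, where $A_0$ is the analogous quadric for $r-1$. Its complement is the product of $\Gm$ and an affine space. Comparing Gysin triangles along $y_r:A\to\mathbb A^1$ gives $\wM(A)\cong\wM(A_0)(1)[2]$, compatibly with the classes $[Z]$. So we may assume $r=0$.

For $m=1$, $A$ consists of two points and the claim is clear. For $m>1$, let $Q_i$ be the quadric of $\langle a_1,\dots,a_i\rangle$. The projective closure $\bar A$ has boundary $Q_m$, and Rost's decomposition of an isotropic quadric \cite{EKM} reads
$$M(\bar A)=T\oplus M(Q_{m-1})(1)[2]\oplus T(b)[2b].$$
The last projection is the class of a rational point. Since $\wT$ kills $M(Q_m)$ and $M(Q_{m-1})$, the claim follows.
\end{proof}

Let $p=p'\perp\langle a\rangle$, and let $G'\subset G$ be $O(p')\subset O(p)$, or $SO(p')\subset SO(p)$ with $p'\neq 0$. By Witt's theorem, the fibre of $BG'\to BG$ is $A=\{p=a\}$. Suppose that a class in $H^{i,j}(BG,BG')$ restricts to an isomorphism $\wM(A)[1]\to T(j)[i]$. The fibration is trivial over each simplicial component of $BG$, so we obtain a triangle
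\begin{equation}\label{gysin}
M(BG')\to M(BG)\xrightarrow{u}M(BG)(j)[i],
\end{equation}
where the \emph{Euler class} $u$ is the image of this \emph{Thom class} in $H(BG)$. If the restriction is an isomorphism only after tensoring with $\wT$, we obtain \eqref{gysin} after tensoring with $\wT$.

A Thom class exists whenever $\wM(A)[1]\cong T(j)[i]$, by \cite[Proposition 4.2]{T2}, whose proof does not use $\sqrt{-1}$. This applies to $p'=\HH^b$, by Lemma \ref{affine} with $X=\emptyset$. It also applies to $p=\HH^b$, where $A$ is an affine bundle over $\mathbb A^b\setminus 0$. Let $O_n$ be the orthogonal group of the $n$-dimensional form $\langle1,-1,1,\dots\rangle$.

\begin{prop}\label{bo}
We have $H(BO_n)=H[u_1,\dots,u_n]$ and $H(BSO_n)=H[u_2,\dots,u_n]$. Here $u_i$ has bidegree $([i/2])[i]$ and is the unique extension of the Euler class of $O_{i-1}\subset O_i$.
\end{prop}
\begin{proof}
Over $\bar k$ the first equality is \cite[Theorem 3.1.1]{SV}. In general we use \eqref{gysin} and induction on $n$. For $i<n$, the obstruction to extending $u_i$ to $BO_n$ lies in $H^{i+1-n,[i/2]-[n/2]}(BO_n)$. This group is zero or $H^{0,0}=\Z/2$, so the obstruction vanishes because it does over $\bar k$. The extension is unique since there is no cohomology in negative degrees. The Gysin sequence is therefore short exact, which gives the first equality. The second follows from the Gysin sequence of the double cover $BSO_n\to BO_n$, whose Euler class is $u_1$.
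\end{proof}

For any form $q$ we define $u_i\in H(BSO(q))$ by embedding $q$ in a hyperbolic form. By Witt's theorem the choice does not matter. The embedding in $q\perp-q_{an}$ shows that $u_i=0$ for $i>2(r+d)$.

\begin{lem}\label{euler}
Let $a\in k^\times$. On the classifying spaces of the special orthogonal groups, the Euler class of $\{\HH^b\perp\langle a\rangle=a\}$ is $u_{2b+1}$ for $b\geq1$, and that of $\{\HH^4=a\}$ is $u_8+\{-a\}u_7$.
\end{lem}
\begin{proof}
The class $u_{2b+1}$ vanishes on $BSO_{2b}$ and is non-zero over $\bar k$. By \eqref{gysin} it is the first Euler class.

The second Euler class vanishes on $BSO_6$ and equals $u_8$ over $\bar k$. So it is $u_8+\epsilon(a)u_7$ with $\epsilon(a)\in H^{1,1}$, and $\epsilon(-1)=0$. Let $V$ be the universal bundle and $w_i$ its \'etale Stiefel-Whitney classes \cite{J}. The non-zero class $w_8(aV)=\sum\{a\}^iw_{8-i}$ vanishes on the stabilizer of a vector of length $a$. By the \'etale Gysin sequence it is the image of the Euler class. Subtracting the case $a=-1$ and comparing coefficients of $w_7$ gives $\epsilon(a)=\{-a\}$.
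\end{proof}

Put
$$u^{ev}(t)=\sum u_{2i}t^i,\qquad u^{od}(t)=\sum u_{2i+1}t^i,\qquad \sum\lambda_it^i=u^{od}(t)/u^{ev}(t),$$
with $u_0=1$. Congruences modulo $H^+$ between universal classes can be checked over $\bar k$. There $\tau^{[(i+1)/2]}u_i=w_i$, and $u_{2i}^2$ is the Chern class $c_{2i}$, by \cite[Theorem 3.1.1]{SV}. Using the Whitney formula for the $w_i$, we get modulo $H^+$
\begin{equation}\label{whitney}
\begin{gathered}
c_{2i}\equiv u_{2i}^2,\qquad u^{ev}(V\perp V')\equiv u^{ev}(V)u^{ev}(V'),\\
u^{od}(V\perp V')\equiv u^{od}(V)u^{ev}(V')+u^{ev}(V)u^{od}(V')
\end{gathered}
\end{equation}
for Nisnevich locally hyperbolic bundles $V,V'$. The last two congruences are equalities if $V'$ is trivial, so each of their error terms involves some $u_i(V')$ with $i>0$.

\begin{lem}\label{theta}
In $H(BSO_{2m})$, $m\geq2$, we have $\theta_1=u_3$ and $\theta_j\equiv\lambda_{2^{j-1}}$ modulo $H^+$.
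\end{lem}
\begin{proof}
The class $\theta_1$ is the transgression of the generator of $H^{2,1}(B\Gm)$. That generator does not extend to $B\Gamma^+_3=BGL_2$, so $\theta_1\neq0$. Since $H^{3,1}(BSO_{2m})=\Z/2\cdot u_3$, we get $\theta_1=u_3$.

For the rest we work over $\bar k$ modulo $\tau$ and restrict to $BO_2^m$, as in \cite[Section 3]{T}. Let $x_i,y_i$ be the classes $u_1,u_2$ of the $i$th factor. By \eqref{whitney}, $u_{2j}$ restricts to the $j$th elementary symmetric polynomial in the $y_i$, and $\lambda_j$ restricts to $\sum x_iy_i^j$. By Vandermonde's determinant, the restriction is injective on $\Z/2[u_1,\dots,u_{2m}]$. By the Cartan formula, $Sq^{2^{j-1}}\cdots Sq^2u_3$ restricts to $\sum_{i\neq i'}x_iy_{i'}^{2^{j-1}}$. So it equals $\lambda_{2^{j-1}}+u_1u_2^{2^{j-1}}$, and we set $u_1=0$.
\end{proof}

The $\theta_j$ are compatible with embeddings of forms, so the same formulas hold in $H(BSO(q))$.

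\section{Regular sequences in $H(BSO(q))$}

In this section $X$ has no closed point of odd degree and receives a morphism from $Q$. For example, $X=Q$ is allowed by Springer's theorem. Put
$$U=U_{r,d}=\{u_2,u_4,\dots,u_{2r}\}\cup\{u_3,u_5,\dots,u_{2(r+d)-1}\}.$$

\begin{prop}\label{local}
We have $\E(BSO(q))=\E[[U]]$, the ring of bigraded power series, and $E(BSO(q))=E[U]$, with the evident module structure.
\end{prop}
\begin{proof}
The monomials $u^J$ in $U$, of bidegrees $(j_J)[i_J]$, define a map
$$M(BSO(q))\to\prod_JT(j_J)[i_J]=\bigoplus_JT(j_J)[i_J].$$
Product and sum agree because $i_J-j_J$ tends to infinity. We show that the cone $C$ of this map is killed by $\wT$.

Write $q_{an}=\langle a_1,\dots,a_d\rangle$. We go up the chain formed by $SO_1\subset\dots\subset SO_{2r}$ and then by the groups of the forms $p=\HH^r\perp\langle a_1,\dots,a_m\rangle$. Each non-trivial step adds one variable $u$ to $U$. We claim that, after tensoring with $\wT$, it has a triangle \eqref{gysin} with Euler class $u$. This is known up to $SO_{2r}$.

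For a later step $p'\subset p$, add the form $-\sum_{i<m}a_iz_i'^2$ to both $p'$ and $p$. This gives $\HH^b\subset\HH^b\perp\langle a_m\rangle$, with $b=r+m-1$. The Thom class of this split pair restricts on the fibre to the class of the subvariety
$$y=0,\qquad z_i=z'_i\ \ (i<m),\qquad z_m=1.$$
This subvariety meets $z'=0$ transversally in $Z$. By Lemma \ref{affine}, the pull-back of the Thom class gives the required triangle. By Lemma \ref{euler}, its Euler class is the new variable $u_{2b+1}$.

Compare this triangle with the split triangle which separates the monomials divisible by $u$ from the others. By induction we get $C\otimes\wT\cong C\otimes\wT(j)[i]$, where $(j)[i]$ is the bidegree of $u$. Now $i>j$, and $C\otimes\wT$ is bounded below for the homotopy $t$-structure. Hence it is infinitely connective, and so zero.

Both theories are represented by $\wT$-modules, so their values on $BSO(q)$ consist of power series. For $E$ these are polynomials, since $E$ has no negative weights. For every $N$, a series is the sum of a polynomial and an element of $(U)^N$. This determines the products.
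\end{proof}

\begin{cor}\label{ses}
If $X\neq\emptyset$, there is an exact sequence of $R$-modules
$$0\to R\to H(\X\times BSO(q))\xrightarrow{\partial}E[U]\to0.$$
\end{cor}
\begin{proof}
The map $\partial$ in \eqref{les} is $R$-linear, and its image contains $E$ by Lemma \ref{cech}.
\end{proof}

\begin{dfn}
Let $\Phi:R\to\E[[U]]\to\Z/2[U]$ be the ring homomorphism induced by the projection $\E\to\E^{0,0}$.
\end{dfn}

\begin{lem}\label{phi}
1) The map $\Phi$ kills $H^+$ and all $u_i\notin U$, $i>0$. So $\Phi(\theta_j)$ is $\lambda_{2^{j-1}}$ with these variables set to zero.

2) If $f_1,\dots,f_s\in R$ and $\Phi(f_1),\dots,\Phi(f_s)$ is regular, then $f_1,\dots,f_s$ is regular on $E[U]$.

3) Suppose that $k$ is not formally real and $X\neq\emptyset$. If $f\in R$ is homogeneous with $\Phi(f)=0$, and $\gamma\in H(\X)$, then $f^N\gamma\in R$ for large $N$.
\end{lem}
\begin{proof}
1) The claim for $H^+$ is clear, and the odd $u_i$ outside $U$ vanish in $R$. For $i>r$, the element $\Phi(u_{2i})$ has Chow degree 0, so it is a polynomial in $u_2,u_4,\dots,u_{2r}$. Restriction to $BSO_{2r}$ shows that this polynomial is zero.

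2) Filter $E[U]$ decreasingly by the Chow degree of the monomials in $U$. This filtration is finite in each bidegree. The coefficients of $f_i-\Phi(f_i)$ have negative Chow degree, so its monomials have larger Chow degree than $f_i$. Hence $f_i$ acts as $\Phi(f_i)$ on the associated graded module $E\otimes\Z/2[U]$. So the higher Koszul homology vanishes.

3) We may take $\gamma$ homogeneous. Write $f=\sum\epsilon_Ju^J$, with $\epsilon_J\in\E^{i,j}$ for some $(i,j)\neq(0,0)$ depending on $J$. For $N$ a power of 2, we have $\partial(f^N\gamma)=\sum\epsilon_J^N\partial(\gamma)u^{NJ}$. We now use Lemma \ref{cech}. Only finitely many $J$ have $i\geq j$. For these, $\epsilon_J$ comes from $K^M_{>0}(k)/2$, whose elements are nilpotent because $k$ is not formally real. For the others $i<j$, so $\epsilon_J^N\partial\gamma=0$ once $N$ exceeds the degree of $\partial\gamma$. We conclude by Corollary \ref{ses}.
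\end{proof}

The next lemma extends the regular sequences of \cite[Section 3]{T}, which correspond to $d\leq1$.

\begin{lem}\label{algebra}
Put $s=r+\lceil\log_2d\rceil$ if $d\geq1$, and $s=r-1$ if $d=0$. Then $\lambda_1,\lambda_2,\lambda_4,\dots,\lambda_{2^{s-1}}$ is regular in $\Z/2[U_{r,d}]$. If $d\geq1$ and $j\geq s$, then $\lambda_{2^j}$ is a linear combination of this sequence with coefficients in $\Z/2[u_2,u_4,\dots,u_{2r}]$.
\end{lem}
\begin{proof}
Setting $u_{2r}=0$ reduces the case $(r,0)$ to the case $(r-1,1)$. So let $d\geq1$.

Put $f(y)=y^r+u_2y^{r-1}+\dots+u_{2r}$, and let $\lambda$ be the linear functional $y^i\mapsto\lambda_i$. The condition $\deg u^{od}<r+d$ says that $\lambda$ kills the ideal $(y^df)$. Thus a geometric point of $\mathrm{Spec}\,\Z/2[U]$ consists of a monic polynomial $f$ of degree $r$ and a functional on polynomials modulo $y^df$ with $\lambda(1)=0$.

Let $P(y)=\prod(y+v)$, where $v$ runs over the $2^r$ linear combinations over $\Z/2$ of the formal roots of $f$. This is a monic additive polynomial of degree $2^r$, divisible by $yf$, with coefficients in $\Z/2[u_2,u_4,\dots,u_{2r}]$. For $j\geq s$, the polynomial $P^{2^{j-r}}$ is divisible by $y^df$. Applying $\lambda$ to it proves the second claim by induction on $j$.

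For the first claim we bound the dimension of the zero locus. Fix $f$ whose roots span a $\Z/2$-vector space of dimension $h$. Such $f$ vary in a family of dimension at most $h$. A non-zero additive polynomial divisible by $y^df$ has at least $2^h$ distinct roots. They all have the same multiplicity, a power of 2 which is at least $d$. So its degree is at least $2^{h+s-r}$.

Consequently $y,y^2,y^4,\dots,y^{2^{s-1}}$ satisfy at most $r-h$ independent linear relations modulo $y^df$. Their span does not contain 1, as $d\geq1$. Hence our equations impose at least $s-r+h$ independent conditions on the $r+d-1$ coordinates of $\lambda$. The zero locus thus has dimension at most
$$h+(r+d-1)-(s-r+h)=|U|-s,$$
which proves regularity.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{regular}
If $C_0(q)$ is split and $d\leq10$, then $\theta_1,\dots,\theta_{l-1}$ is regular in $H(BSO(q))$.
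\end{thm}
\begin{proof}
By Theorem \ref{forms}.1 and our normalization, $q_{an}$ is one of
$$0,\qquad\langle-1\rangle,\qquad\pi',\qquad\mu\pi,\qquad\mu\pi\perp\langle-1\rangle.$$
Here $\pi=\langle1\rangle\perp\pi'$ is a 3-fold Pfister form and $\mu\in k^\times$. So $d\in\{0,1,7,8,9\}$, and in each case $s=l-1$. By Lemmas \ref{phi} and \ref{algebra}, the sequence is regular on $E[U]$ for every admissible $X$. If $d\leq1$ we take $X=\emptyset$. Then $E[U]=R$ and we are done.

For $d=7,8$ let $q_1$ be the split form of dimension $n$. For $d=9$ let $q_1=\HH^{r+1}\perp\pi'$. By induction on $d$, the theorem holds for $q_1$. In all three cases $q\perp-q_1\in I^3$, and $q\cong q_1$ over every field over which $q_{an}$ is isotropic. For $d=9$ this holds because $\mu\pi\cong\pi$ as soon as $\mu\pi$ represents 1. Also, $(q_1)_{an}$ is similar to a subform of $q_{an}$, so $X=Q$ is admissible for both forms.

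Since $q\perp-q_1$ has trivial discriminant and Clifford invariant, $q$ is the twist of $q_1$ by a $\Gamma^+(q_1)$-torsor \cite[\S 31]{KMRT}. By Hilbert's Theorem 90, this torsor is trivial over every field over which $q\cong q_1$. Being smooth, it is Nisnevich locally trivial over $Q$. Twisting by it gives an equivalence
$$\X\times BSO(q)\simeq\X\times BSO(q_1),$$
as in \cite[Section 2]{SV}. It identifies the two central extensions by $\Gm$, and hence the classes $\theta_j$.

By Corollary \ref{ses} for $q_1$, the cohomology of this space is an extension of two modules on which the sequence is regular. So the sequence is regular on the middle and right terms of Corollary \ref{ses} for $q$. By the long exact sequence of Koszul homology, it is regular on $R$.
\end{proof}

\section{Zero divisors in $H(BSO(q))$}

We now show that Theorem \ref{regular} is sharp. From now on $X=Q$.

\begin{prop}\label{nonsplit}
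If $C_0(q)$ is not split, then $\theta_l\notin(\theta_1,\dots,\theta_{l-1})$.
\end{prop}
\begin{proof}
It suffices to prove this over an extension of $k$. Passing to the function field of a form of dimension at least 7 is injective on square classes and on Brauer groups. By generic splitting we may thus assume that $d\leq6$, with $C_0(q)$ still not split. Then $2\leq d\leq6$, so $\lceil\log_2d\rceil=\lceil d/2\rceil$ and $s=l$. By Lemmas \ref{phi} and \ref{algebra}, the sequence $\Phi(\theta_1),\dots,\Phi(\theta_l)$ is regular, which gives the claim.
\end{proof}

\begin{prop}\label{large}
If $d\geq13$, then $\theta_1,\dots,\theta_{l-1}$ is not regular over some extension of $k$.
\end{prop}
\begin{proof}
By Theorem \ref{forms}.2, we may assume that $q_{an}$ is a subform of an anisotropic $j$-fold Pfister form. This form stays anisotropic over the function field of a sum of more than $2^j$ squares. So we may also assume that $k$ is not formally real. The symbol $\omega\in H^{j,j}$ of the Pfister form is non-zero and dies over $k(Q)$. By \eqref{tau}, $\omega=\tau\gamma$ for some $\gamma\in H^{j,j-1}(\X)$.

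Since $d\geq13$, we have $s+2\leq l-1$. By Lemma \ref{algebra} there are homogeneous elements $\Theta_1,\Theta_2\in\ker\Phi$ with $\Theta_i\equiv\theta_{s+i}$ modulo $(\theta_1,\dots,\theta_s)$. By Lemma \ref{phi}.3, $y_i=\Theta_i^N\gamma$ lies in $R$ for large $N$.

Suppose that $\theta_1,\dots,\theta_{l-1}$ is regular. Then so is $\Theta_1^N,\Theta_2^N$. From $\Theta_2^Ny_1=\Theta_1^Ny_2$ we get $y_1=\Theta_1^Ny$ with $y\in R$. Multiplying by $\tau$ and cancelling $\Theta_1^N$ gives $\omega=\tau y$ in $R$. At the base point $y$ restricts into $H^{j,j-1}=0$. So $\omega=0$, a contradiction.
\end{proof}

It remains to treat $d=11,12$ with $C_0(q)$ split. Here $s=l-2$, and the preceding argument does not apply.

Put $\psi=-q_{an}$ if $d=12$, and $\psi=-(q_{an}\perp\langle1\rangle)$ if $d=11$. By Theorem \ref{forms}.1, $\psi$ is an anisotropic 12-dimensional form in $I^3$. Whenever it becomes isotropic, it takes the shape $\HH^2\perp\mu\pi$ with $\pi$ a 3-fold Pfister form. In particular, $\psi$ and $q_{an}$ become isotropic over the same fields. By Theorem \ref{forms}.3, we can repeatedly pass to function fields of 4-fold Pfister forms and keep $\psi$ anisotropic. Therefore, \emph{until the end of this section we assume that $k$ is perfect and $K^M_4(k)/2=0$}. In particular, $k$ is not formally real.

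Let $\Sp$ be the \v{C}ech simplicial scheme of the variety of maximal totally isotropic subspaces of $\psi$. Then $\X\times\Sp\simeq\Sp$. On $\Sp$ the form $\psi$ is locally hyperbolic, so it has classes $u_i(\psi)\in H(\Sp)$. Put
$$\alpha=u_7(\psi),\qquad\beta=u_{11}(\psi).$$

\begin{lem}\label{nil}
For $i>0$, all elements of $H^+u_i(\psi)$ are nilpotent. If moreover $i\neq7,11$, then $u_i(\psi)$ is nilpotent.
\end{lem}
\begin{proof}
Elements of $K^M_{>0}(k)/2$ are nilpotent. So is $\tau u_i(\psi)$, because $\tau^{[(i+1)/2]}u_i(\psi)$ lies in $H^{i,i}(\Sp)=K_i^M(k)/2$. This gives the first claim.

The vector bundle underlying $\psi$ is trivial, so the $u_{2i}(\psi)$ are nilpotent by \eqref{whitney}. As in the proof of Theorem \ref{regular}, the classifying map of $\psi$ lifts to $B\Gamma^+(\HH^6)$. Hence $u_1(\psi)=0$ and $\theta_j(\psi)=0$. By Lemma \ref{theta}, the classes $u_3(\psi)$, $u_5(\psi)$ and $u_9(\psi)$ are nilpotent.
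\end{proof}

We will divide by $\alpha$, using an analogue of the Tate construction of \cite{GM}. Let $\wT_{\Sp}$ be the cone of $M(\Sp)\to T$. Let $F$ be the algebra $\underline{\Hom}(M(\Sp),T)$, and put
$$\widehat H^{i,j}(Y)=\Hom(M(\X\times Y),F\otimes\wT_{\Sp}(j)[i]).$$
This is an algebra over $H(\Sp\times Y)$. The cone $F/T=\underline{\Hom}(\wT_{\Sp},T)[1]$ is a $\wT_{\Sp}$-module, so $F\to F/T$ factors through $F\otimes\wT_{\Sp}$. The composite $F\otimes\wT_{\Sp}\to F/T\to T[1]$ induces
$$\delta:\widehat H^{i,j}(Y)\to H^{i+1,j}(\X\times Y).$$
The map $\delta$ is natural in $Y$, is $H(Y)$-linear, and vanishes on the image of $H(\Sp\times Y)$.

\begin{lem}\label{invert}
The class $\alpha$ is invertible in $\widehat H(\mathrm{Spec}\,k)$.
\end{lem}
\begin{proof}
We must show that the cone of $\alpha$ on $F\otimes\wT_{\Sp}$ has no cohomology on $\X$. By the skeletal and coniveau spectral sequences, it suffices to show that it vanishes over every finitely generated field $K/k$ with $Q(K)\neq\emptyset$. The formation of $F$ commutes with this base change, because cohomology in a given bidegree depends only on a finite skeleton of $\Sp$.

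Write $\psi_K=\HH^2\perp\mu\pi$ and $\pi=\langle1\rangle\perp\pi'$. Then $\Sp_K$ is the \v{C}ech simplicial scheme of the quadric of $\pi$. On it, $\mu\pi'$ is locally isometric to $\HH^3\perp\langle-\mu\rangle$. The affine quadric $A=\{\mu\pi'=-\mu\}$ is open in the quadric of $\pi$, so $A\times\Sp_K\simeq A$. By Lemma \ref{euler}, the Gysin triangle over $\Sp_K$ is
$$M(A)\to M(\Sp_K)\xrightarrow{\alpha}M(\Sp_K)(3)[7].$$
So the cone of $\alpha$ on $F_K$ is, up to twist and shift, the dual of $M(A)$. Since $M(A)$ is dualizable and killed by $\wT_{\Sp}$, its dual is killed too.
\end{proof}

By \eqref{tau} there is $\gamma\in H^{3,2}(\Sp)$ such that $\tau\gamma$ is the Arason invariant $e_3(\psi)$.

\begin{dfn}
Put $\zeta=\gamma u_8(\psi)\in H^{11,6}(\Sp)$ and $\xi=\delta(\zeta/\alpha)\in H^{5,3}(\X)$.
\end{dfn}

\begin{lem}\label{nonzero}
We have $\tau\xi=0$, and $u_{2r+2}^N\xi\neq0$ in $H(\X\times BSO(q))$ for all $N$.
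\end{lem}
\begin{proof}
We first show $\xi\neq0$. Let $\nu$ be the image of $\zeta/\alpha$ in $\Hom(M(\X),(F/T)(3)[4])$. This group injects into $H^{5,3}(\X)$, since $H^{4,3}(\Sp)\subset H^4_{\acute et}(k)=0$. So it suffices to show that $\nu$ is non-zero over $K=k(\psi)$.

Write $\psi_K=\HH^2\perp\mu\pi$. The form $\mu\pi$ represents $\mu$, so the corresponding Euler class vanishes. By Lemma \ref{euler}, $u_8(\psi_K)=\{-\mu\}\alpha$. Hence $\nu_K$ is the image of $\{-\mu\}\gamma\in H^{4,3}(\Sp_K)$. As $H^{4,3}(K)=0$, it remains to see that $\{-\mu\}e_3(\psi)\neq0$ over $K$.

Suppose it is zero, and write $\psi=\psi'\perp\langle a\rangle$ over $k$. Since $\{-a\}e_3(\psi)=0$, we get $\{a\mu\}e_3(\pi)=0$, that is, $\mu\pi\cong a\pi$. By Witt cancellation, $\psi'_K$ has Witt index at least 2. So its 10-dimensional subforms are isotropic, contradicting Theorem \ref{forms}.4.

Next we show $\xi|_Q\neq0$. We have $H^{5,4}(\X)\subset H^5_{\acute et}(k)=0$, so $\tau\xi=0$. By \eqref{tau}, $\xi$ comes from a non-zero element of $H^0(\X,\mathcal H^4)\subset H^0(Q,\mathcal H^4)$. By the weak Lefschetz theorem, $H^{4,4}(Q)=H^4_{\acute et}(Q)$ comes from the ambient projective space. Its image in $H^4_{\acute et}(k(Q))$ is therefore that of $H^4_{\acute et}(k)=0$. So $H^0(Q,\mathcal H^4)$ injects into $H^{5,3}(Q)$, and $\xi|_Q\neq0$.

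Finally, let $Q'$ be the variety of ordered pairs of non-orthogonal isotropic lines of $q_{an}$. It is an affine bundle over $Q$, and over it $SO(q)$ contains the standard split torus of rank $r+1$. This gives a ring homomorphism
$$H(\X\times BSO(q))\to H(Q'\times B\Gm^{r+1})=H(Q)[y_0,\dots,y_r].$$
The image of $u_{2r+2}$ is $y_0\cdots y_r$ plus terms of lower degree in the $y_i$, as one sees at a geometric point of $Q$. So $u_{2r+2}^N\xi$ has non-zero image.
\end{proof}

\begin{lem}\label{kill}
There is a homogeneous $\Theta\in R$, congruent to $\theta_{l-1}$ modulo $(\theta_1,\dots,\theta_{l-2})$, such that $(u_{2r+2}\Theta)^N\xi=0$ in $H(\X\times BSO(q))$ for large $N$.
\end{lem}
\begin{proof}
Here $l-1=r+5$. The case $d=11$ follows by restriction from $q\perp\langle1\rangle$, so let $d=12$. Let $\mathfrak a\subset\Z/2[u_2,\dots,u_{2n}]$ be the radical of the annihilator of $\xi$. For $i,j\geq1$ put
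$$x_i=u_{2(r+i)},\qquad z_i=u_{2(r+5+i)+1},\qquad m_{ij}=x_iz_j+x_jz_i,\qquad m'_{ij}=x_ix_{j+2}+x_jx_{i+2}.$$

On $\Sp\times BSO(q)$ the universal bundle $V$ is locally hyperbolic of rank $2r+12$, and $u_i=u_i(V\perp\psi)$. By \eqref{whitney} and Lemma \ref{nil}, modulo nilpotents we have
$$u^{ev}\equiv u^{ev}(V),\qquad u^{od}\equiv u^{od}(V)+(\alpha t^3+\beta t^5)u^{ev}.$$
Since $u^{od}(V)$ has degree at most $r+5$, it follows that $z_i\equiv\alpha x_{i+2}+\beta x_i$. Hence $m_{ij}\equiv\alpha m'_{ij}$. For $N$ a large power of 2 we thus have $m_{ij}^N=\alpha^N(m'_{ij})^N$ in $H(\Sp\times BSO(q))$, and so
$$m_{ij}^N\xi=\delta\big(\zeta\alpha^{N-1}(m'_{ij})^N\big)=0,\qquad (m'_{ij})^N\xi=m_{ij}^N\,\delta(\zeta\alpha^{-N-1})=0.$$
The first class vanishes because $\delta$ kills $H(\Sp\times BSO(q))$. The second vanishes because $\delta(\zeta\alpha^{-N-1})\in H(\X)$ has negative weight.

Thus $\mathfrak a$ contains all $m_{ij}$ and $m'_{ij}$. Now $m'_{i,i+2}=x_ix_{i+4}+x_{i+2}^2$, and $x_j=0$ for large $j$. By descending induction, $x_j\in\mathfrak a$ for all $j\geq3$.

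Lemma \ref{algebra} for the pair $(r+2,4)$ gives homogeneous $g_j\in\Z/2[u_2,u_4,\dots,u_{2r+4}]$ such that
$$\Lambda=\lambda_{2^{r+4}}+\sum_{j=1}^{r+4}g_j\lambda_{2^{j-1}}$$
vanishes whenever $\deg u^{ev}\leq r+2$ and $\deg u^{od}\leq r+5$. Consider a geometric point of the zero locus of $\mathfrak a$ with $x_1\neq0$, and put $\kappa=z_1/x_1$. At this point $\deg u^{ev}\leq r+2$, and $z_j=\kappa x_j$ for all $j$. The latter says that $u^{od}+\kappa t^5u^{ev}$ has degree at most $r+5$. Replacing $u^{od}$ by this polynomial changes only $\lambda_5$ among the $\lambda_i$, so it does not change $\Lambda$. Hence $\Lambda$ vanishes at our point.

By the Nullstellensatz, $x_1\Lambda\in\mathfrak a$. Put $\Theta=\theta_{r+5}+\sum g_j\theta_j$. Then $\Theta\equiv\Lambda$ modulo $H^+$ by Lemma \ref{theta}. Since $\tau\xi=0$ and $K^M_{>0}(k)/2$ is nilpotent, a power of $x_1\Theta$ kills $\xi$.
\end{proof}

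\begin{prop}\label{twelve}
If $C_0(q)$ is split and $d=11$ or $12$, then $\theta_1,\dots,\theta_{l-1}$ is not regular over some extension of $k$.
\end{prop}
\begin{proof}
We work over the extension chosen above. By Lemma \ref{phi}, $u_{2r+2}^N\xi$ lies in $R$ for large $N$. It is non-zero by Lemma \ref{nonzero}, and it is killed by $\Theta^N$ by Lemma \ref{kill}. If the sequence were regular, then so would be $\theta_1,\dots,\theta_{l-2},\Theta$, and $\Theta$ could not be a zero divisor.
\end{proof}

\section{The motivic cohomology ring of $B\Gamma^+(q)$}

In this section $k$ and $q$ are again arbitrary. We work in the category of motives over $BSO(q)$, that is, the limit of the categories of motives over its simplicial components.

\begin{dfn}
The $m$th \emph{Koszul object} is
$$K_m=\bigotimes_{j=1}^mCone\big(\theta_j:T(-2^{j-1})[-2^j-1]\to T\big).$$
We write $H(K_m)$ for the $R$-module $\bigoplus_{i,j}\Hom(T,K_m(j)[i])$.
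\end{dfn}

Thus $H(K_0)=R$, and there are long exact sequences
\begin{equation}\label{kos}
\dots\to H(K_{m-1})\xrightarrow{\theta_m}H(K_{m-1})\to H(K_m)\to\dots
\end{equation}
The following is the form of the presentation that holds for all $q$. Its proof adapts two topological arguments: the use of a central subgroup in \cite{BH}, and the transgression argument of \cite{Q}.

\begin{thm}\label{koszul}
Let $W$ be a simple $C_0(q)$-module, of dimension $2^m$ over $k$, and let $e\in H(B\Gamma^+(q))$ be its top Chern class. Then $e$ is not a zero divisor, and
$$H(B\Gamma^+(q))/(e)\cong H(K_m)$$
as $R$-modules, compatibly with the maps from $R$.
\end{thm}
\begin{proof}
Multiplication $\Gamma^+(q)\times\Gm\to\Gamma^+(q)$ induces a split injective ring homomorphism from $H(B\Gamma^+(q))$ to $H(B\Gamma^+(q))[x]$, where $x$ generates $H^{2,1}(B\Gm)$. The central $\Gm$ acts on $W$ by scalars, so $e$ goes to a monic polynomial in $x$. Hence $e$ is not a zero divisor. By the Gysin sequence, the quotient by $e$ is $H(P)$, where $P$ is the homotopy quotient of $W\setminus0$ by $\Gamma^+(q)$.

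The projection $p:P\to BSO(q)$ has fibre $\mathbb P(W)$. Regard $\theta_j$ as a class relative to the base point. By the definition of $\theta_1$, the class $p^*\theta_1\in H(P,\mathbb P(W))$ is the coboundary of the hyperplane class $x$. Steenrod squares commute with coboundaries, and $Sq^{2^j}(x^{2^{j-1}})=x^{2^j}$. So $p^*\theta_j$ is the coboundary of $x^{2^{j-1}}$.

This means that the unit $T\to p_*T$ extends to a map $Cone(\theta_j)\to p_*T$ whose restriction to the base point is given by the classes $1$ and $x^{2^{j-1}}$. Multiplying these maps gives $K_m\to p_*T$. Over the base point, this map is given by $1,x,\dots,x^{2^m-1}$, so it is an isomorphism by the projective bundle formula. The base point is the zeroth simplicial component of $BSO(q)$, so restriction to it is conservative. Hence $H(K_m)\cong H(P)$.
\end{proof}

\begin{cor}\label{criterion}
Suppose that $C_0(q)$ is split. The following are equivalent:

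1) the sequence $\theta_1,\dots,\theta_{l-1}$ is regular in $R$;

2) the map \eqref{pres} is an isomorphism for the top Chern class $e$ of $W$;

3) the map \eqref{pres} is an isomorphism for some class $e'$.
\end{cor}
\begin{proof}
Here $m=l-1$. If 1) holds, then $H(K_m)=R/(\theta_1,\dots,\theta_m)$ by \eqref{kos}. Then 2) follows from Theorem \ref{koszul} by induction on the weight. Clearly 2) implies 3).

Assume 3). For reasons of weight, $e=\epsilon e'+y$ with $\epsilon\in\Z/2$ and $y$ in the image of $R$. On $B\Gm$, the class $e$ restricts to $x^{2^m}$ and $y$ restricts to zero. So $\epsilon=1$, and $R\to H(K_m)$ is onto by Theorem \ref{koszul}.

Suppose that $R\to H(K_j)$ is onto for some $j\geq1$. By \eqref{kos}, $\theta_j$ is injective on $H(K_{j-1})$, with cokernel $H(K_j)$. By the graded Nakayama lemma, $R\to H(K_{j-1})$ is onto as well. Descending induction on $j$ gives 1).
\end{proof}

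\begin{proof}[Proof of Theorem \ref{main}]
Part 1) follows from Theorem \ref{regular} and Corollary \ref{criterion}. Part 2) follows from Proposition \ref{nonsplit}, since $\theta_l$ vanishes on $B\Gamma^+(q)$. Part 3) follows from Propositions \ref{large} and \ref{twelve} and Corollary \ref{criterion}.
\end{proof}

\begin{rem}
For split $q$ and any field of characteristic not 2, the theorem reads
$$H(B\Gamma_n^+)\cong H[u_2,\dots,u_n,e]/(\theta_1,\dots,\theta_{l-1}),\qquad\theta_j=Sq^{2^{j-1}}\cdots Sq^2u_3.$$
For $C_0(q)$ split and $d=7,8$, the sequence of Corollary \ref{ses} stays exact modulo the regular sequence $\theta=(\theta_1,\dots,\theta_{l-1})$. This gives
$$0\to H(B\Gamma^+(q))\to H(\X)\otimes_HH(B\Gamma^+_n)\to \big(E[U]/(\theta)\big)[e]\to0.$$
Here $\X$ is the \v{C}ech simplicial scheme of a 3-fold Pfister quadric, whose motivic cohomology is known from \cite{OVV}.
\end{rem}

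\end{document}
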